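\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=3.2cm,bottom=3.5cm,left=2.8cm,right=2.8cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}^d}
\newcommand{\E}{\mathcal{E}}
\newcommand{\FD}{\mathcal{F}}
\newcommand{\Ent}{\mathrm{H}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{A short proof of convergence to global equilibrium\\ for the semiconductor Boltzmann equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the non-linear Boltzmann equation for electrons in a semiconductor, on a spatial torus, with a general band energy and an external potential. Toshpulatov recently proved that solutions lying between two Fermi--Dirac distributions converge exponentially to equilibrium in a weighted $L^2$ space. We give a short, self-contained proof of this theorem. It combines the dissipation of one entropy with a linear Poincar\'e inequality, which follows from Plancherel's theorem in time and space. No modified Lyapunov functional, non-linear projection, elliptic equation or approximation by regular solutions is needed. The constants are given by closed formulas, and the positive lower bound on the initial datum can be dropped.
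\end{abstract}

{\small\noindent\textbf{Keywords:} Semiconductor Boltzmann equation, Fermi--Dirac distribution, long time behavior, hypocoercivity, space-time Poincar\'e inequality.}

\tableofcontents

\section{Introduction}

The semi-classical model of electron transport in a crystal \cite{MRS,Jun} reads, with all physical constants equal to one,
\begin{equation}\label{Eq}
\begin{cases}
\partial_t f+\nabla_k\E(k)\cdot\nabla_x f-\nabla_xV(x)\cdot\nabla_k f=Q(f),\\
f(0,x,k)=f_0(x,k),
\end{cases}
\end{equation}
where
\[
Q(f)=\int_B\sigma(x,k,k')\big(e^{-\E(k)}(1-f)f'-e^{-\E(k')}(1-f')f\big)\,dk'.
\]
The unknown $f(t,x,k)\in[0,1]$ is the occupation number at time $t\ge0$, position $x$ in a flat torus $\T$, and wave vector $k\in B$. A prime denotes evaluation at $k'$. The potential $V$ is smooth and given. The rate $\sigma$ satisfies $\sigma(x,k,k')=\sigma(x,k',k)$, which expresses detailed balance. As in \cite{T}, we treat two cases together:
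\begin{itemize}
\item $B$ is the \emph{Brillouin zone}, viewed as a flat $d$-dimensional torus, and the band energy $\E$ is a smooth function on it;
\item $B=\R^d$ and $\E$ is a positive multiple of $|k|^2$ (the \emph{parabolic band approximation}).
\end{itemize}
We write $\Omega=\T\times B$.

The symmetry of $\sigma$ gives $\int_BQ(f)\,dk=0$, so mass is conserved. Both sides of \eqref{Eq} vanish on the \emph{Fermi--Dirac distributions}
\[
\FD_\mu(x,k)=\frac1{1+e^{\E(k)+V(x)-\mu}},\qquad \mu\in[-\infty,\infty),
\]
where $\FD_{-\infty}=0$. The mass of $\FD_\mu$ is continuous and strictly increasing in $\mu$. Hence, if $\FD_{\mu_1}\le f_0\le\FD_{\mu_2}$, exactly one $\mu_\infty\in[\mu_1,\mu_2]$ gives the mass of $f_0$. We call $f_\infty=\FD_{\mu_\infty}$ the \emph{global equilibrium}. The problem is to estimate how fast $f(t)$ approaches it.

Existence theory for \eqref{Eq} goes back to Poupaud \cite{Pou} and Poupaud and Schmeiser \cite{PS}. Since collisions act only on $k$, the decay of entropy does not by itself give a rate of convergence, and one has to use the transport as well. This is the subject of hypocoercivity \cite{Vil}. For the parabolic band and $V=0$, Neumann and Schmeiser \cite{NS} found an algebraic rate under uniform regularity bounds, and Mouhot and Neumann \cite{MN} found an exponential rate near equilibrium. Pirner and Toshpulatov \cite{PT} then obtained an exponential rate for all data between two equilibria. Toshpulatov \cite{T} extended this to general $\E$ and $V$.

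The proof in \cite{T}, which is the only one we know in this generality, follows the $L^2$ method of \cite{Her,DMS}. It adds to the entropy a small multiple of a non-linear corrector, built from the solution of an elliptic equation. The derivative of the corrector is estimated term by term by means of a non-linear projection onto local equilibria. This is done for Lipschitz solutions, and the general case requires a regularity theorem and an approximation argument.

In this paper we prove the theorem of \cite{T} without these constructions. We use the unknown
\[
u=\frac{f\,e^{\E+V}}{1-f}-e^{\mu_\infty},
\]
for which local equilibrium just means independence of $k$. The argument has three parts.
\begin{enumerate}
\item There is an entropy $\Ent$ that is controlled by the variance of $u$ in $(x,k)$. Its dissipation $\D$ controls both the variance of $u$ in $k$ and the derivative of $u$ along characteristics.
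\item After integration in time, the last two quantities control the first, for \emph{any} square integrable function on $\R\times\Omega$. To see this, we take the Fourier transform in $(t,x)$ and test the transport operator against its own symbol $\tau+\xi\cdot\nabla_k\E$.
\item Applied to $u$ times a cutoff $\chi(t)$, this gives $\int\chi^2\,\Ent\,dt\le K\int(\chi^2\D+\dot\chi^2\,\Ent)\,dt$. It follows that $\Ent$ is at least halved on every time interval of length $8K$.
\end{enumerate}
All three parts apply directly to distributional solutions.

The ideas have the following sources. Our entropy belongs to a known family, indexed by an increasing function of $u$; see \cite{NS} and \cite[Section 1]{PT}. We take this function to be linear rather than logarithmic. Time-integrated coercivity estimates were used by Guo \cite{Guo}. The derivation of decay from a space-time Poincar\'e inequality is due to Albritton, Armstrong, Mourrat and Novack \cite{AAMN}, and was made explicit for linear equations in \cite{CLW,LW,BS}. Closest to our Lemma \ref{lem:P} is the work of Brigati and Stoltz \cite{BS}, who allow general kinetic energies under the same non-degeneracy condition and anticipate non-linear applications. They work on a bounded time interval and rely on a Lions inequality; on the whole time axis, Plancherel's theorem suffices. The space-time Fourier transform is the classical tool for averaging lemmas \cite{GLPS}, and Chen and Perthame \cite{CP} combined it with a cutoff to study large time behavior. Finally, the moments that we use are those of \cite{T}, where they are applied to $\log(f/(1-f))$. Our contribution is to reduce the non-linear theorem to this one linear computation. No result from the cited papers is used in the proofs.

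Section 2 contains the theorem and its constants. The solution is constructed in Section 3. Section 4 treats the entropy, Section 5 the Poincar\'e inequality, and Section 6 completes the proof.

\section{Main results}

We prove the following statement.

\begin{theorem}\label{main}
Let $B$, $\E$ and $V$ be as above, and let $\sigma$ be measurable and symmetric in $(k,k')$. Assume that $0\le\sigma\le\sigma_+$ and $\FD_{\mu_1}\le f_0\le\FD_{\mu_2}$ for some $\sigma_+>0$, $\mu_2\in\R$ and $\mu_1\in[-\infty,\mu_2]$. Then \eqref{Eq} has exactly one distributional solution $f\in C([0,\infty),L^1(\Omega))$ such that
\begin{equation}\label{bounds}
\FD_{\mu_1}\le f(t)\le\FD_{\mu_2}\qquad\text{for all }t\ge0.
\end{equation}
Suppose in addition that $\sigma\ge\sigma_-$ for a constant $\sigma_->0$, and that
\[
A=\int_B\nabla_k^2\E(k)\,e^{-\E(k)}\,dk
\]
is positive definite. Then, for all $t\ge0$,
\begin{equation}\label{decay}
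\int_\Omega(f(t)-f_\infty)^2e^{\E}\,dk\,dx\le c\,e^{-2\lambda t}\int_\Omega(f_0-f_\infty)^2e^{\E}\,dk\,dx,
\end{equation}
where $c>0$ and $\lambda>0$ are given by \eqref{constants} below.
\end{theorem}

This contains \cite[Theorem 2.1]{T}, where $\sigma$ is smooth and $\mu_1,\mu_2>0$. The constants do not depend on $\mu_1$, and the choice $\mu_1=-\infty$ allows $f_0$ to vanish on part of the phase space. Pointwise bounds are understood almost everywhere; they hold everywhere after a change on a null set.

Let $Z=\int_Be^{-\E}dk$. Replacing $(\E,V,\sigma)$ by $(\E+\log Z,\,V-\log Z,\,Z\sigma)$ changes neither \eqref{Eq} nor $\FD_\mu$. It divides $A$ by $Z$ and multiplies both sides of \eqref{decay} by $Z$. We therefore assume $Z=1$ from now on, and set
\begin{gather*}
M=e^{-\E},\qquad m=e^{-\E-V},\qquad v=\nabla_k\E,\qquad X=\partial_t+v\cdot\nabla_x-\nabla_xV\cdot\nabla_k,\\
\av g=\int_Bg\,M\,dk,\qquad \|g\|^2=\int_{\T}\av{|g|^2}\,dx.
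\end{gather*}
The upper bound in \eqref{bounds} enters through the constants
\[
\theta=\frac1{1+e^{\mu_2}\max m},\qquad\gamma_-=\theta^2e^{-\max V},\qquad\gamma_+=e^{-\min V}.
\]
Indeed, $\FD_{\mu_2}\le1-\theta$, and
\begin{equation}\label{gamma}
\gamma_-\le e^{-V}(1-y_1)(1-y_2)\le\gamma_+\qquad\text{for all }y_1,y_2\in[0,1-\theta].
\end{equation}
Let $\alpha$ be the minimum of $1$ and the smallest eigenvalue of $A$. Choose $\ell\ge1$ such that all non-zero Fourier frequencies $\xi$ of $\T$ satisfy $|\xi|\ge1/\ell$. Put $\omega=1+|v|^2+|\nabla_k^2\E|$, and note that $\av{\omega^2}<\infty$ in both cases. Then the constants are
\begin{equation}\label{constants}
\begin{gathered}
C_P=1+\frac{3\ell^2\av{\omega^2}}{\alpha^2}\big(1+\|\nabla_xV\|_{L^\infty}^2\big),\qquad
K=C_P\,\frac{\gamma_+}{\gamma_-}\,\frac{1+4\sigma_+^2\theta^{-2}}{\sigma_-},\\
c=\frac{2\gamma_+}{\gamma_-},\qquad\lambda=\frac{\log2}{16K}.
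\end{gathered}
\end{equation}

\section{Existence and uniqueness}

We begin with the first assertion of Theorem \ref{main}. The proof is a version of the usual fixed point and maximum principle argument \cite{PS,NS,T}.

Let $\Phi_t$ be the flow of $\dot x=v(k)$, $\dot k=-\nabla_xV(x)$. It is smooth and global, and it preserves Lebesgue measure and the function $m$. The change of variables $(t,z)\mapsto(t,\Phi_t(z))$ turns $X$ into $\partial_t$. So, for $f,S\in C([0,\infty),L^1(\Omega))$, the distributional equation $Xf=S$ is equivalent to
\begin{equation}\label{char}
f(t)\circ\Phi_t=f(0)+\int_0^tS(s)\circ\Phi_s\,ds,\qquad t\ge0.
\end{equation}

\begin{theorem}\label{thm:ex}
If $0\le\sigma\le\sigma_+$ and $\FD_{\mu_1}\le f_0\le\FD_{\mu_2}$, then \eqref{Eq} has exactly one distributional solution in $C([0,\infty),L^1(\Omega))$ satisfying \eqref{bounds}. Its mass is constant in time.
\end{theorem}

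\begin{proof}
Let $I=\{g\in L^1(\Omega):\FD_{\mu_1}\le g\le\FD_{\mu_2}\}$, $\Lambda=\sigma_+/\theta$ and $N(g)=Q(g)+\Lambda g$. For $g,h\in I$, expanding the products gives
\[
N(g)-N(h)=\int_Br(k,k')(g'-h')\,dk'+\Big(\Lambda-\int_Br(k',k)\,dk'\Big)(g-h),
\]
where $r(k,k')=\sigma\big(M(1-h)+M'g\big)$. Since $M'g\le e^{\mu_2}M'm=e^{\mu_2}m'M\le(\theta^{-1}-1)M$, we have $0\le r(k,k')\le\Lambda M$. Both coefficients in the identity are thus non-negative. Hence $N$ preserves order on $I$. Taking absolute values and integrating, we also get
\[
\|N(g)-N(h)\|_{L^1}\le\Lambda\|g-h\|_{L^1}.
\]
By \eqref{char}, applied to $e^{\Lambda t}f$, the solutions in $\mathcal V=C([0,\infty),I)$ are exactly the fixed points of
\[
\Gamma f(t)=e^{-\Lambda t}f_0\circ\Phi_{-t}+\int_0^te^{-\Lambda(t-s)}N(f(s))\circ\Phi_{s-t}\,ds.
\]
We have $N(\FD_{\mu_i})=\Lambda\FD_{\mu_i}$ and $\FD_{\mu_i}\circ\Phi_t=\FD_{\mu_i}$ for $i=1,2$, so monotonicity gives $\Gamma\mathcal V\subset\mathcal V$. For the complete metric $\sup_{t\ge0}e^{-t}\|f(t)-g(t)\|_{L^1}$ on $\mathcal V$, the map $\Gamma$ is a contraction with ratio $\Lambda/(\Lambda+1)$. It therefore has a unique fixed point. Integrating \eqref{char} with $S=Q(f)$ shows that mass is conserved.
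\end{proof}

By \eqref{bounds}, $|Q(f)|$ is at most a constant times $M$. Thus \eqref{char} shows that $f$ is Lipschitz in time along almost every characteristic. This is all the regularity we need, since it allows us to use the ordinary chain and product rules for $X$.

\section{Relative entropy}

From here on, all assumptions of Theorem \ref{main} are in force and $f$ is the solution just constructed. For $0\le y\le1-\theta$ let
\begin{equation}\label{U}
U(y)=\frac y{m(1-y)}-e^{\mu_\infty}=\frac{y-f_\infty}{m(1-y)(1-f_\infty)}.
\end{equation}
This function depends on $(x,k)$ only through $m$. It vanishes at $y=f_\infty$, and its derivative is $1/(m(1-y)^2)>0$. We define
\[
u=U(f),\qquad\eta=\int_{f_\infty}^fU(y)\,dy,\qquad\Ent(t)=\int_\Omega\eta\,dk\,dx.
\]
Note that $|u|\le e^{\mu_2}$ by \eqref{bounds}.

\begin{lemma}\label{lem:H}
For every $t\ge0$ and every $\kappa\in\R$,
\begin{gather}
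\frac1{2\gamma_+}\int_\Omega(f-f_\infty)^2e^\E\,dk\,dx\le\Ent\le\frac1{2\gamma_-}\int_\Omega(f-f_\infty)^2e^\E\,dk\,dx,\label{H1}\\
\frac{\gamma_-}2\|u\|^2\le\Ent\le\gamma_+\|u-\kappa\|^2.\label{H2}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{gamma}, the last denominator in \eqref{U} lies between $\gamma_-M$ and $\gamma_+M$. Integration in $y$ gives \eqref{H1}. The substitution $dy=m(1-y)^2\,dU$ and \eqref{gamma} give $\eta\ge\gamma_-Mu^2/2$, which is the left half of \eqref{H2}.

For the right half, put $q=m(1-f)(1-f_\infty)\le\gamma_+M$, so that $f-f_\infty=qu$. Since $U$ is increasing, $\eta\le(f-f_\infty)u=qu^2$. Conservation of mass says that $\int_\Omega qu\,dk\,dx=0$. Consequently
\[
\Ent\le\int_\Omega qu^2\,dk\,dx\le\int_\Omega q(u-\kappa)^2\,dk\,dx\le\gamma_+\|u-\kappa\|^2.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:D}
The function $\Ent$ is Lipschitz. With $\D=-\frac d{dt}\Ent$, we have for almost every $t$
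\begin{equation}\label{D}
\D\ge\sigma_-\gamma_-\|u-\av u\|^2,\qquad\|Xu\|^2\le\frac{2\sigma_+^2}{\theta^2}\|u-\av u\|^2.
\end{equation}
In particular, $\Ent$ is non-increasing.
\end{lemma}

\begin{proof}
Substituting $f=m(1-f)(u+e^{\mu_\infty})$ and the same formula for $f'$, we can write
\[
Q(f)=M\int_Bb\,(u'-u)M'\,dk',\qquad b=\sigma e^{-V}(1-f)(1-f').
\]
The kernel $b$ is symmetric in $(k,k')$, and $b\ge\sigma_-\gamma_-$ by \eqref{gamma}. As $m$ is constant along characteristics, the chain rule gives
\[
X\eta=u\,Q(f),\qquad Xu=\frac{Q(f)}{m(1-f)^2}=\int_B\sigma\,\frac{1-f'}{1-f}\,(u'-u)M'\,dk'.
\]
We integrate the first identity along characteristics and then over $\Omega$. Since $|uQ(f)|$ is at most a constant times $M$, the function $\Ent$ is Lipschitz, and
\[
\D=-\int_\Omega u\,Q(f)\,dk\,dx=\frac12\int_\Omega\int_Bb\,(u'-u)^2MM'\,dk'\,dk\,dx.
\]
The second identity and Jensen's inequality give $|Xu|^2\le\sigma_+^2\theta^{-2}\int_B(u'-u)^2M'\,dk'$. Both claims now follow from
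\[
\int_\Omega\int_B(u'-u)^2MM'\,dk'\,dk\,dx=2\|u-\av u\|^2.\qedhere
\]
\end{proof}

\section{Poincar\'e inequality}

The next lemma does not involve the collision operator. It is the only place where the assumption on $A$ is used. We write $\bar g(t)=|\T|^{-1}\int_{\T}\av g\,dx$.

\begin{lemma}\label{lem:P}
If $g$ and the distribution $Xg$ belong to $L^2(\R\times\Omega,\,M\,dk\,dx\,dt)$, then
\[
\int_\R\|g-\bar g\|^2\,dt\le C_P\int_\R\big(\|g-\av g\|^2+\|Xg\|^2\big)\,dt.
\]
\end{lemma}

\begin{proof}
Write $g=a+w$ with $a=\av g$. Let $\psi$ be one of the functions $1,v_1,\dots,v_d$. Since $\nabla_k(\psi M)=(\nabla_k\psi-\psi v)M$, we have $\av{\nabla_k\psi-\psi v}=0$. In particular,
\begin{equation}\label{moments}
\av v=0,\qquad\av{v\otimes v}=A.
\end{equation}
Integrating $Xg$ against $\psi M$ in $k$ gives, in the sense of distributions on $\R\times\T$,
\[
\partial_t\av{\psi g}+\mathrm{div}_x\av{\psi vg}=\av{\psi Xg}-\big\langle(\nabla_k\psi-\psi v)\cdot w\nabla_xV\big\rangle.
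\]
In the last term $g$ has been replaced by $w$, because $a$ contributes nothing. If $B=\R^d$, the test function is admissible because it belongs to the Schwartz class. All the averages are in $L^2(\R\times\T)$.

Take the unitary Fourier transform in $(t,x)$, with dual variable $\zeta=(\tau,\xi)$, and set $p=\tau+\xi\cdot v$. For almost every $\zeta$ we obtain
\[
i\av{\psi p\,\hat g}=\av{\psi\,\widehat{Xg}}-\big\langle(\nabla_k\psi-\psi v)\cdot\widehat{w\nabla_xV}\big\rangle.
\]
This is linear in $\psi$, and for fixed $\zeta$ the symbol $p$ is a linear combination of $1,v_1,\dots,v_d$. So we may take $\psi=p$:
\begin{equation}\label{key}
i\av{p^2}\,\hat a=\av{p\,\widehat{Xg}}-i\av{p^2\hat w}-\big\langle(\nabla_kp-pv)\cdot\widehat{w\nabla_xV}\big\rangle.
\end{equation}
By \eqref{moments}, $\av{p^2}=\tau^2+\xi\cdot A\xi\ge\alpha|\zeta|^2$. On the other hand, $|p|\le|\zeta|(1+|v|^2)^{1/2}$ and $\nabla_kp=(\nabla_k^2\E)\xi$. For $\xi\ne0$ we have $|\zeta|\le\ell|\zeta|^2$, so each of $|p|$, $p^2$ and $|\nabla_kp-pv|$ is at most $\ell\omega|\zeta|^2$. Dividing \eqref{key} by $\alpha|\zeta|^2$ and using the Cauchy--Schwarz inequality, we find
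\[
|\hat a|^2\le\frac{3\ell^2\av{\omega^2}}{\alpha^2}\Big\langle|\widehat{Xg}|^2+|\hat w|^2+|\widehat{w\nabla_xV}|^2\Big\rangle\qquad(\xi\ne0).
\]
The modes $\xi\ne0$ of $a$ make up $a-\bar g$. Plancherel's theorem therefore yields
\[
\int_\R\|a-\bar g\|^2\,dt\le(C_P-1)\int_\R\big(\|w\|^2+\|Xg\|^2\big)\,dt.
\]
Since $\|g-\bar g\|^2=\|w\|^2+\|a-\bar g\|^2$, the lemma follows.
\end{proof}

\section{Exponential decay}

\begin{proof}[\textbf{Proof of Theorem \ref{main}}]
In view of Theorem \ref{thm:ex}, only \eqref{decay} is left to prove. We shall use that $1+4\sigma_+^2\theta^{-2}\ge4\sigma_+\ge4\sigma_-$, so that
\begin{equation}\label{K}
K\ge4C_P\,\gamma_+/\gamma_-\ge4.
\end{equation}

\noindent\textbf{Step 1: Cutoff in time.}
Fix $s\ge0$ and let $L=8K$. Put $\chi(t)=\sin(\pi(t-s)/L)$ on $[s,s+L]$. Let $g=\chi u$ for $t$ in this interval, and $g=0$ for all other $t\in\R$. As $\chi$ vanishes at both endpoints, $g$ is Lipschitz along almost every characteristic, and $Xg=\chi Xu+\dot\chi u$. Both $g$ and $Xg$ are bounded and compactly supported in time, so Lemma \ref{lem:P} applies. With all integrals taken over $[s,s+L]$, we get
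\begin{align*}
\int\chi^2\,\Ent\,dt&\le\gamma_+\int\|g-\bar g\|^2\,dt\\
&\le\gamma_+C_P\int\Big(\chi^2\|u-\av u\|^2+2\chi^2\|Xu\|^2+2\dot\chi^2\|u\|^2\Big)\,dt\\
&\le K\int\big(\chi^2\D+\dot\chi^2\,\Ent\big)\,dt.
\end{align*}
The first inequality is the right half of \eqref{H2} with $\kappa=\bar u(t)$, and the second is Lemma \ref{lem:P}. The third uses \eqref{D}, the left half of \eqref{H2}, and \eqref{K}.

\medskip
\noindent\textbf{Step 2: Iteration.}
We have
\[
\int\chi^2\,dt=4K,\qquad\int\dot\chi^2\,dt=\frac{\pi^2}{16K}\le1,\qquad\int\chi^2\D\,dt\le\Ent(s).
\]
Since $\Ent$ is non-increasing, Step 1 gives $4K\,\Ent(s+L)\le2K\,\Ent(s)$, that is,
\[
\Ent(s+L)\le\tfrac12\Ent(s)\qquad\text{for all }s\ge0.
\]
Hence $\Ent(t)\le2^{-\lfloor t/L\rfloor}\Ent(0)\le2e^{-2\lambda t}\,\Ent(0)$ with $\lambda=\log2/(16K)$. By \eqref{H1}, this gives \eqref{decay} with $c=2\gamma_+/\gamma_-$.
\end{proof}

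\end{document}
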